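# Plasma Phase Transition in Strongly Magnetized Hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a first order transition and critical point of hydrogen from the Coulomb Hamiltonian, in the thermodynamic limit and without nodal, time-step or Born–Oppenheimer approximations. The control parameter is a uniform magnetic field $B$. As $B\to\infty$, at temperatures of order $B^{2/7}$ and densities of order $B^{8/7}$, we prove explicit upper and lower bounds on the pressure, which coincide around the critical point. In an interval below an explicit critical temperature the limiting isotherms have a density discontinuity. At higher temperature it disappears. The question at zero field is not settled.

PACS numbers: 05.30.-d, 52.25.Kn, 64.30.+t

Hydrogen is specified by the Coulomb law and one mass ratio, yet its phase diagram has not been deduced from them. A long-standing question is whether the fluid undergoes a "plasma phase transition", with a coexistence line ending at a critical point. No symmetry distinguishes the two phases. Where the transition is expected, the thermal, Fermi and Coulomb energies offer no small parameter.

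The evidence so far is numerical. Chemical models predict a transition [1]. Magro, Ceperley, Pierleoni and Bernu [2] found signs of one, with a critical point near 11000 K, in restricted path-integral simulations of 32 protons and 32 electrons. They noted that a demonstration would require zero time step and infinite size, and the pressures at such temperatures later proved sensitive to the trial nodes [3]. Coupled electron-ion simulations find a transition at much lower temperature [4]. The latest finite-size scaling study places its critical point near 2030 K or 2470 K, depending on which of two fitted potentials is used [5].

Rigorous work has established the thermodynamic limit [6] and, under a stability hypothesis, the dilute atomic and molecular gases [7]. Fluid transitions have been proved for specially designed forces, either in the limit of infinite range [8] or at finite range [9]. In a strong magnetic field, free energy models of hydrogen again predict a transition [10]. Closest to the present work, Keldysh and Onishchenko [11] used the random phase approximation to find a correlation energy density proportional to $-n^{5/4}$ and a binding energy proportional to $B^{2/7}$ in a magnetized electron-hole liquid. The same power of $n$ is Foldy's law for charged bosons, proved for the ground state by Lieb and Solovej [12]. Here we show that it gives the exact limiting equation of state of hydrogen in the critical region. We know of no earlier published proof of such a phase diagram for interacting electrons and protons.

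We treat spin-1/2 electrons and protons, $s=e,p$, with masses $m_e=1$, $m_p=M\ge1$ and charges $\mp1$, in a cube $\Lambda$ with hard walls. The field points along $z$. The one-particle energy, including a Zeeman term with $g$-factor at least 2, is $t_s=t_s^\perp-\partial_z^2/2m_s$. We measure it from the lowest Landau level, which only shifts the chemical potential. All higher levels are kept.

With $B$ in atomic units, put $\lambda=(B/2\pi)^{2/7}$. We measure lengths in $a_0/\lambda$ and energies in $\lambda^2$ hartree. The lowest level then holds $\lambda^{3/2}$ states per unit area, and
$$H=K+V/\lambda,\qquad K=\sum_i t_i,\qquad V=\sum_{i<j}\frac{e_ie_j}{|{\bf x}_i-{\bf x}_j|}.$$
With $N$ the total particle number and $\beta=\lambda/\tau$, define
$$p(\tau,\mu)=\frac1{\beta|\Lambda|}\ln{\rm Tr}\,e^{-\beta(H-\mu N/2\lambda)} .\tag{1}$$
In atomic units the temperature is $\lambda\tau$, the pressure is $\lambda^5p$, and the pair density is $\lambda^4n$ with $n=\partial p/\partial\mu$.

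The result involves the one-dimensional ideal Fermi gas,
$$P_s(\mu)=\tau\int\frac{dk}{2\pi}\ln\left(1+e^{(\mu-k^2/2m_s)/\tau}\right),\qquad f_s(n)=\sup_\mu[\mu n-P_s(\mu)],$$
and the correlation energy
$$An^{5/4}=\int\frac{d^3k}{(2\pi)^3}\,{\cal E}(n,{\bf k}),\qquad {\cal E}=\int_0^\infty\frac{d\omega}{2\pi}\,[X-\ln(1+X)],\tag{2}$$
$$X=\frac{4\pi n}{k^2}\sum_s\frac{2h_s}{\omega^2+h_s^2},\qquad h_s=\frac{k_z^2}{2m_s}.$$
The constant $A$ depends only on $M$. It is finite because ${\cal E}\le\min(4\pi n/k^2,\,Cn^2/k^4k_z^2)$. Let
$$g(n)=f_e(n)+f_p(n)-An^{5/4}.\tag{3}$$

The function $P_s''$ has a single maximum, since it is the convolution of a unimodal density of states with a log-concave function [13]. Let $\tilde P_s$ equal $P_s$ up to that maximum and continue with constant second derivative. Define $\tilde f_s$ and $\tilde g$ from $\tilde P_s$ as above. Then $\tilde g\le g$, with equality up to the density $n_*$ at which $P_e''$ is largest.

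In brief, our result is that for every $\tau>0$ and every $\mu$,
$$\max_n[\mu n-g(n)]-o(1)\;\le\;p(\tau,\mu)\;\le\;\max_n[\mu n-\tilde g(n)]+o(1).\tag{4}$$
Here and below, $o(1)$ vanishes when first $\Lambda\to\infty$ and then $B\to\infty$. The bounds coincide whenever the right side has a maximizer $n\le n_*$. Let $\Psi(n)=n^{3/4}(f_e''+f_p'')$, evaluated at $\tau=1$, and
$$\tau_c=\left(\frac{5A}{16\min\Psi}\right)^{8/7}.\tag{5}$$
Equation (4) has two consequences.

(a) For $\tau>\tau_c$ the limiting pressure exists and is analytic in $\mu$ at all densities below $n_*$.

(b) For $\tau$ in an interval below $\tau_c$ there is a $\mu_0$ near which the limiting pressure exists, and at which the density jumps between two values $0<n_-<n_+<n_*$. The jump closes as $\tau\uparrow\tau_c$.

We prove the upper bound in (4) first, then the lower bound, then (a) and (b).

By the Gibbs principle, $-p|\Lambda|$ is the infimum over states of $\Omega=\langle H-\mu N/2\lambda\rangle-{\cal S}/\beta$, where ${\cal S}$ is the entropy. Write the mean densities of a state as $\lambda\varrho_s$, and let $\varrho=\varrho_e+\varrho_p$. The magnetic Lieb–Thirring inequality [14] states that, for $w\geq0$, the negative eigenvalues of $t_s-w$ sum to at least $-C\int(\lambda^{3/2}w^{3/2}+w^{5/2})$. Hence, for any $\delta>0$ and $0\le w\le\lambda^2$,
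$$\int w\varrho\le\delta\langle K\rangle+C_\delta\int w^{3/2}.\tag{6}$$
In particular $\langle N\rangle/\lambda\le\delta\langle K\rangle+C_\delta|\Lambda|$. Let $\Phi(\varrho)=\varrho^3$ for $\varrho\le\lambda$, continued along its tangent. Taking $w$ to be a small multiple of $\min(\varrho^2,\lambda^2)$ gives $\int\Phi(\varrho)\le C\langle K\rangle$.

The first step is to remove large density fluctuations. Take a smooth partition of unity $j_c$ on a lattice of spacing $d=\lambda^{-1/20}$. Let $N_{cs}=\sum_{i\in s}j_c({\bf x}_i)$ and $\Delta=\lambda^{4/5}$. Choose a smooth $\Theta$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\Theta(u-k)^2=1$, and perform the measurement with operators $\prod_{c,s}\Theta(N_{cs}/\Delta-k_{cs})$.

By the IMS localization formula, the mean energy rises by at most $C\langle N\rangle/(d\Delta)^2$. The mean entropy falls by at most the Shannon entropy of the outcomes. Comparison with geometric distributions bounds this by $C(|\Lambda|d^{-3}+\langle N\rangle/\Delta)$. Thus $\Omega$ rises by at most $o(1)(\langle K\rangle+|\Lambda|)$. We may therefore consider only *sharp* states, in which every $N_{cs}$ is within $2\Delta$ of its mean for every configuration in the support. Note that $\Delta\ll\lambda d^3$.

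The second step removes the Coulomb singularity. Let $V_R$ be the energy for the kernel $v_R=(1-e^{-|{\bf x}|/R})/|{\bf x}|$. We claim that in sharp states
$$\lambda^{-1}\langle V-V_R\rangle\ge-(\epsilon_R+o(1))(\langle K\rangle+|\Lambda|),\tag{7}$$
where $\epsilon_R\to0$ as $R\to0$. The kernel of $V-V_R$ has Fourier transform $4\pi\int_0^\infty e^{-r^2k^2-r^2/R^2}d(r^2)$. Following Ref. [15], we write each scale $r$ as an integral of squares. We split the integral at $r_0=\lambda^{-3/4}$.

For $r<r_0$ let $G_i=\exp(-|{\bf x}_i-{\bf u}|^2/2r^2)$. Scale $r$ contributes $(\sum e_iG_i)^2-\sum G_i^2$, integrated with a positive weight at most $Cr^{-5}dr\,d^3u$. Let $Z_\pm$ and $G_\pm$ be the sum and the maximum of the $G_i$ over particles of either sign. If $G_+\ge G_-$, the integrand is at least
$$(Z_+-Z_-)^2-G_+Z_+-G_+Z_-=(Z_+-Z_--G_+)^2+G_+(Z_+-G_+)-3G_+Z_-\ge-3G_+Z_- .$$
The other case is symmetric. These scales therefore contribute at least $-C\sum_ie^{-r_i^2/12r_0^2}/r_i$, where $r_i$ is the distance to the nearest opposite charge. Apply the inequality of Ref. [14] to each species with the other held fixed. After division by $\lambda$, the loss is at most $\delta\langle K\rangle+C_\delta\lambda^{-9/8}\langle N\rangle$ for any $\delta>0$.

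For $r>r_0$ use $e^{-r^2k_z^2}=\int_r^\infty k_z^2e^{-l^2k_z^2}d(l^2)$. The contribution to $(V-V_R)/\lambda$ becomes
$$\iint_{r_0<r<l}\frac{dr\,dl}{rl}\,e^{-r^2/R^2}\int\frac{d^3u}{r^2}\;c\Big(Z^2-\sum_iG_i'^2\Big).\tag{8}$$
Here $c=1/\pi^2\lambda$, primes denote $z$-derivatives, $Z=\sum e_iG_i'$, and now
$$G_i=\exp\left[-({\bf x}_{i\perp}-{\bf u}_\perp)^2/2r^2-(z_i-u_z)^2/2l^2\right].$$
Let $\bar r=\max(r,d)$. For $l<1/\bar r$, sharpness gives
$$1+\sum_iG_i\le\bar m:=C\lambda\bar r\,(1+\bar\varrho({\bf u})),$$
where $\bar\varrho$ is the average of $\varrho$ against a Gaussian with widths of order $\bar r$ and $\max(l,d)$.

For these $l$ we add to the integrand of (8) the kinetic energy $\sum w_i|\partial_i\psi|^2$, with $w_i=\sqrt{\bar r}\,G_i/l$ and $\partial_i=\partial/\partial z_i$. Completing a square gives
$$\int w_i|\partial_i\psi|^2\ge\int(\partial_ia_i-a_i^2/w_i)|\psi|^2$$
for any real $a_i$. Choose
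$$a_i=-c\theta e_iG_i(Z-e_iG_i'),\qquad 1-\theta=\min(1,\,2cl\bar m/\sqrt{\bar r}).$$
Then $\sum\partial_ia_i=-c\theta(Z^2-\sum G_i'^2)$ and $\sum a_i^2/w_i\le c(1-\theta)(Z^2+\sum G_i'^2)$. The integrand is thus at least $-2c(1-\theta)\sum G_i'^2$.

Since $G'^2\le CG/l^2$ and $1/l\le\lambda\sqrt{\bar r}$, the loss integrated over ${\bf u}$ is at most
$$C\sqrt{\bar r}\int\hat\varrho\,\min(\lambda,1+\bar\varrho)\le C\sqrt{\bar r}\int[\varrho+\Phi(\varrho)].$$
Here $\hat\varrho$ is the average of $\varrho$ against $G$, and we used the convexity of $\Phi$. For $l>1/\bar r$ we simply drop $Z^2$ and lose $C\langle N\rangle/\lambda l$. The total loss, including the borrowed kinetic energy, is at most $C(\langle K\rangle+|\Lambda|)$ times
$$\int_{r_0}^\infty\frac{dr}re^{-r^2/R^2}\left[\sqrt{\bar r}\,\ln_+(1/r\bar r)+\bar r\right].$$
This vanishes as $\lambda\to\infty$ and then $R\to0$, proving (7).

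Let $\sigma=\sum e_i\delta_{{\bf x}_i}$, so that $2V_R=(\sigma,v_R\sigma)-N/R$. Fixing one small $R_0$ in (7) gives
$$\langle H\rangle\ge c_0{\cal R}-C|\Lambda|,\qquad{\cal R}=\langle K\rangle+\lambda^{-1}\langle(\sigma,v_{R_0}\sigma)\rangle+|\Lambda|,\tag{9}$$
with $c_0>0$. We apply (9) to a small fraction $\epsilon H$ of the Hamiltonian and keep the result in reserve. An error is called *negligible* if it can be made an arbitrarily small multiple of ${\cal R}$. The auxiliary parameters are chosen in the order $\epsilon,\delta,R,L,D,J,\eta$, and $\lambda$ last.

The third step extracts the correlation energy from $K+V_R/\lambda$. The inverse of $v_R$ is the local form
$${\sf q}(\phi)=\frac1{4\pi}\int(|\nabla\phi|^2+R^2|\nabla^2\phi|^2),$$
and $\sup\phi(0)^2/{\sf q}(\phi)=1/R$. Take $\phi_0\in C_c^\infty$ with $\phi_0(0)^2/{\sf q}(\phi_0)>1/R-\delta$. We may assume $\int\phi_0\,dz=\int z\phi_0\,dz=0$ on every line parallel to the field. To achieve this, subtract from $\phi_0$ its convolution along $z$ with a very wide, even, normalized bump.

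Tile space with cubes $Q$ of side $L$. In each cube, orthonormalize with respect to ${\sf q}$ a fine grid of translates of $\phi_0$ supported inside it, obtaining finitely many functions $\phi_a$. Then $\sum\phi_a^2\le1/R$ everywhere, and $\sum\phi_a^2\ge1/R-2\delta$ beyond a fixed distance from the faces. As in Ref. [16], we average over translations of the tiling. Bessel's inequality then bounds $V_R/\lambda$ below, up to a negligible error, by the average of $\sum_Q{\cal V}_Q$, where
$${\cal V}_Q=\frac1{2\lambda}\sum_a\Big[\sigma(\phi_a)^2-\sum_i\phi_a({\bf x}_i)^2\Big].$$

Call $Q$ *good* if the following hold on the concentric cube $Q^*$ of side $3L$:

(i) $\int_{Q^*}\Phi(\varrho)\le D$;

(ii) $\sum_s\int_{Q^*}|\partial_z\sqrt{\varrho_s}|^2\le\lambda^{-1/2}$;

(iii) $|\int(\varrho_p-\varrho_e)\phi|^2\le\lambda^{-1/2}{\sf q}(\phi)$ for all $\phi\in C_c^\infty(Q^*)$, with ${\sf q}$ taken at $R_0$.

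We have $\sum_s\int|\partial_z\sqrt{\varrho_s}|^2\le2M\langle K\rangle/\lambda$ by Ref. [17]. With the bound on $\int\Phi$ and Bessel's inequality, this shows that the bad cubes occupy a volume at most $CL^3(D^{-1}+\lambda^{-1/2}){\cal R}$. In those we use ${\cal V}_Q\ge-N_Q/2\lambda R$, where $N_Q$ counts the particles in $Q$. By (6) the total is negligible.

In a good cube, (i) makes $\varrho$ uniformly integrable. Condition (ii) makes it independent of $z$ up to $o(1)$ in $L^1$, and (iii) makes $\varrho_p-\varrho_e$ tend weakly to zero. Let $\varrho^0({\bf x}_\perp)$ be the $z$-average of $\varrho/2$ over $Q$. For any fixed piecewise continuous $F$ on $Q$, sharpness then gives
$$\lambda^{-1}\sum_{i\in s}F({\bf x}_i)=\int F\varrho_s+o(1)=\int F\varrho^0+o(1),\tag{10}$$
uniformly over good cubes and over configurations in the support. In particular, $N_Q/\lambda$ is bounded. Define $\varrho_Q$ to be $\delta$ plus the average of $\varrho^0$ over squares of side $\eta$.

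We need a suitable basis along the field. If $b\in L^2[0,L]$ is orthogonal to $1$ and $z$, its primitive $\int_0^zb$ vanishes at both ends and has zero mean. Let $b_j$ be the orthonormal basis of this subspace that diagonalizes the squared norm of the primitive, with eigenvalues $k_j^{-2}$. The eigenvalue equation gives $b_j''=-k_j^2b_j$, and the min-max principle gives $k_j\ge\pi j/L$. Hence $\phi_a=\sum_j\phi_{aj}({\bf x}_\perp)b_j(z)$ converges uniformly. On the span of the $\phi_a$,
$$4\pi\,{\sf q}(\phi)\ge\sum_j\int(|\nabla_\perp\phi_j|^2+k_j^2\phi_j^2)\,d^2x .\tag{11}$$

Fix the set of particles in $Q$, their transverse coordinates, and all other particles. Let $E_i$ average over $z_i$ within $Q$, and let $E_i^\perp=1-E_i$. If $F$ has zero mean along $z$, then
$$\Big\|\sum_iF_i\psi\Big\|^2\le C\|F\|_\infty^2N_Q\Big(\|\psi\|^2+\sum_i\|E_i^\perp\psi\|^2\Big).$$
To see this, write $F_i=F_iE_i^\perp+E_i^\perp F_iE_i$. The first terms are handled by Cauchy–Schwarz. In the squared norm of the sum of the second terms, each term with $i\ne j$ is at most $\|F\|_\infty^2\|E_i^\perp\psi\|\|E_j^\perp\psi\|$. Since $\|E_i^\perp\psi\|\le(L/\pi)\|\partial_i\psi\|$, we may truncate every $\phi_a$ at $j\le J$ with negligible error.

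Consider the span of the functions $\phi_{aj}b_j$, with one copy for each species and scalar product $\sum_s\int_Q\varrho_QFF'$. Choose an orthonormal basis $F_\alpha$, each member having a definite species and a definite $j$. Let $\xi_\alpha$ be their primitives in $z$, and let $h$ be the diagonal matrix $k_j^2/2m_s$. In the collective variables $y_\alpha=\lambda^{-1/2}\sum_iF_\alpha({\bf x}_i)$, the truncated interaction is
$${\cal V}_Q=\tfrac12\,y\cdot Wy-\frac1{2\lambda}\sum_iF({\bf x}_i)\cdot WF({\bf x}_i),$$
with a matrix $W\ge0$. Define
$$1+2U=h^{-1/2}\left[h^{1/2}(h+2W)h^{1/2}\right]^{1/2}h^{-1/2},$$
which solves
$$hU+Uh+2UhU=W.\tag{12}$$
These functions and matrices are bounded uniformly in $Q$, $\eta$ and $\lambda$, since $\varrho_Q\geq\delta$ and $\int\varrho_Q$ is bounded.

Now complete the square with $a_i=-2m_i\lambda^{-1/2}\,\xi({\bf x}_i)\cdot hUy$. There are no boundary terms, because $\xi$ vanishes at the ends:
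$$\sum_i\frac{\|\partial_i\psi\|^2}{2m_i}=\sum_i\frac{\|(\partial_i+a_i)\psi\|^2}{2m_i}-\Big\langle y\cdot hUy+(hUy)\cdot{\sf G}\,hUy+\lambda^{-1}\sum_i\xi({\bf x}_i)\cdot hUF'({\bf x}_i)\Big\rangle,$$
where ${\sf G}_{\alpha\beta}=\lambda^{-1}\sum_i2m_i\xi_\alpha({\bf x}_i)\xi_\beta({\bf x}_i)$.

With the density $\varrho_Q$ in place of the particle sum, ${\sf G}$ would equal $h^{-1}$. The actual density is smaller by $\delta$, so (10) gives ${\sf G}\le h^{-1}$ for small $\eta$ and large $\lambda$. By (12), the terms quadratic in $y$, including that of ${\cal V}_Q$, then have a nonnegative sum. For the remaining terms, use (10), an integration by parts in $z$, and (12). Up to negligible errors they equal
$$\sum_s\int(\varrho_Q-\delta)\,F\cdot(hU-\tfrac12W)F=-\sum_s\int(\varrho_Q-\delta)\,F\cdot UhUF\ge-{\rm Tr}\,UhU .$$

The completed square still contains the Fermi energy. Indeed,
$$\|(\partial_i+a_i)\psi\|^2\ge(1-\epsilon)\|E_i\partial_i\psi\|^2-\epsilon^{-1}\|E_ia_i\psi\|^2 .$$
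By (10), $a_i=o(1)$ on every $z_i$-line that meets the support. Its mean along such a line is $O(1/\lambda)$, because $\xi$ has zero mean. Thus $\|E_ia_i\psi\|\le o(1)\|E_i^\perp\psi\|+C\|\psi\|/\lambda$, and the last term is negligible after summation. In bad cubes we just use $\|\partial_i\psi\|\ge\|E_i\partial_i\psi\|$. Summed over cubes and averaged over tilings, $\|E_i\partial_i\psi\|^2$ becomes the Fourier multiplier $(2/L)^2\sin^2(k_zL/2)$.

It remains to bound ${\rm Tr}\,UhU$ by a local function of $\varrho_Q$. This is essential, since transverse variations of the density cost no kinetic energy. With $\chi=2h/(\omega^2+h^2)$ and $X=\chi^{1/2}W\chi^{1/2}$, the definition of $U$ gives
$${\rm Tr}\,UhU={\rm Tr}(\tfrac12W-hU)=\int_0^\infty\frac{d\omega}{2\pi}\,{\rm Tr}[X-\ln(1+X)].\tag{13}$$
By (11), the ordered eigenvalues of $X$ are bounded by those of the direct sum of the planar operators
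$$X_j=w_j^{1/2}(-\nabla_\perp^2+k_j^2)^{-1}w_j^{1/2},\qquad w_j=4\pi\varrho_Q\sum_s\chi_{sj}.$$
The function $X-\ln(1+X)$ is increasing, so we may replace $X$ by this sum. The Feynman–Kac formula and Jensen's inequality, as in the Golden–Thompson bound, give
$$\begin{aligned}{\rm Tr}[X_j-\ln(1+X_j)]&=\int_0^\infty\frac{dt}te^{-tk_j^2}\,{\rm Tr}\left[e^{t(\nabla_\perp^2-w_j)}-e^{t\nabla_\perp^2}+tw_je^{t\nabla_\perp^2}\right]\\&\le\int_0^\infty\frac{dt}{4\pi t^2}e^{-tk_j^2}\int d^2x\,(e^{-tw_j}-1+tw_j).\end{aligned}$$
The last expression is the value obtained by treating ${\bf x}_\perp$ and ${\bf k}_\perp$ as commuting variables. Its integral over $\omega$ is $\int d^2x\,d^2k_\perp\,{\cal E}(\varrho_Q,{\bf k})/(2\pi)^2$ at $k_z=k_j$.

The function ${\cal E}$ decreases with $|k_z|$. This follows on substituting $\omega=k_z^2\omega'$, since $1-X^{-1}\ln(1+X)$ increases with $X$. The sum over $j$ is therefore bounded by the integral in (2), and ${\rm Tr}\,UhU\le A\int_Q\varrho_Q^{5/4}$. Restoring the reserve (9), we have shown that, for some $c_1>0$,
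$$\langle H\rangle\ge\Big\langle\sum_it_i'\Big\rangle-A\,\overline{\sum_{Q\ \rm good}\int_Q\varrho_Q^{5/4}}+c_1\epsilon{\cal R}-C\epsilon|\Lambda| .\tag{14}$$
The bar averages over tilings, and
$$t'=(1-\epsilon)^2\left[t^\perp+\frac{2\sin^2(k_zL/2)}{mL^2}\right]+c_1\epsilon\,t .$$

The fourth step includes the entropy. It is at most that of free fermions with the same one-body density matrices. Hence, for bounded functions $\mu_s({\bf x})$,
$$\Big\langle\sum_it_i'\Big\rangle-\frac{\cal S}\beta\ge\sum_s\left[\int\mu_s\varrho_s-\lambda^{-1}{\rm Tr}\,{\cal F}(\lambda t_s'-\mu_s)\right],\tag{15}$$
where ${\cal F}(E)=\tau\ln(1+e^{-E/\tau})$. We take the trace on a torus of integer flux, slightly larger than $\Lambda$.

Let $\Pi$ project onto the lowest Landau level with $|k_z|\le\lambda^{-1/4}$. Then $\mu_s\le\Pi(\mu_s+\delta)\Pi+C(1-\Pi)$, with $C$ independent of $\lambda$. On the range of $1-\Pi$ we have $\lambda t'\ge c_1\epsilon\lambda t\ge c_1\epsilon\lambda^{1/2}/2M$, so this range contributes $o(|\Lambda|)$. On the range of $\Pi$ we have $t'\ge(1-\epsilon)^3k_z^2/2m$. By the min-max principle and Jensen's inequality for the convex function ${\cal F}$, this part of the trace is bounded by a sum of one-dimensional traces, with $\lambda^{3/2}$ lines per unit area. Cutting each ring open changes its trace by a bounded amount.

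On each line we use the sharp Lieb–Thirring inequality [18]. It states that ${\rm Tr}(-\partial_z^2-w)_-^{3/2}$ is at most its classical phase-space integral. Now
$${\cal F}(E)=\frac8{3\sqrt{2m_s}}\int P_s'''(\nu)\,(E+\nu)_-^{3/2}\,d\nu ,$$
because both sides have the phase-space transform $P_s$, and this Abel transform is injective. Discarding the negative part of $P_s'''$ increases ${\cal F}$ and turns $P_s$ into $\tilde P_s$. Therefore
$$\lambda^{-1}{\rm Tr}\,{\cal F}(\lambda t_s'-\mu_s)\le c_\epsilon\int\tilde P_s(\mu_s+\delta)+o(|\Lambda|),\qquad c_\epsilon=(1-\epsilon)^{-3/2}.\tag{16}$$

For each tiling, choose $\mu_s+\delta=\tilde f_s'(\varrho_Q/c_\epsilon)$ in good cubes and $\mu_s=\mu/2$ elsewhere. Combine (14)–(16), using (10) to replace $\varrho_s$ by $\varrho_Q-\delta$. Bad cubes contribute negligibly to $\Omega$. A good cube contributes the integral of
$$\sum_sc_\epsilon\tilde f_s(\varrho_Q/c_\epsilon)-A\varrho_Q^{5/4}-\mu\varrho_Q ,$$
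less an error of at most $C\delta(1+\varrho_Q)$ per unit volume, since $\tilde f_s'$ grows only linearly. The reserve absorbs all negligible errors. Minimizing over $\varrho_Q$ and letting $\epsilon\to0$ proves the upper bound in (4).

For the lower bound we fix $n>0$ and construct a state with $\Omega/|\Lambda|$ arbitrarily close to $g(n)-\mu n$, or lower. We begin with an ideal gas. Correlations are then introduced by a flow in configuration space, which leaves the entropy unchanged. This device is also used in numerical variational work [19].

Divide the transverse plane into square cells of side $\eta$. Each cell supports $q=(1-o(1))\eta^2\lambda^{3/2}$ orthonormal orbitals, with transverse energy $o(1/\lambda)$ and total density at most $(1+o(1))\lambda^{3/2}$. To obtain them, compress to the lowest Landau level the indicator function of a square at distance $\lambda^{-1/2}$ inside the cell. Comparing its trace with the trace of its square shows that $q$ eigenvalues exceed $1/2$. The Gaussian decay of the Landau projector allows these eigenfunctions to be cut off within the cell, with errors smaller than any power of $1/\lambda$. Protons use the complex conjugates of the electron orbitals.

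Cut each column into segments of length $\lambda^2$. A *group* consists of the particles of one species in one segment of one cell. Give each group the quasi-free state with one-body density matrix $\gamma=1_q\otimes\vartheta\,n_s(k_z)\,\vartheta$. Here $n_s$ is the Fermi function for density $\lambda n$, and $\vartheta(z)$ equals 1 except within unit distance of the segment ends, where it falls to zero. The mean charge density vanishes. By concavity of the entropy, $\langle K\rangle-{\cal S}/\beta\le(f_e+f_p+o(1))|\Lambda|$.

The coordinates $z_i$ of a group form $q$ independent determinantal processes. Thus the covariance of their one-body sums is bounded, as a quadratic form, by that of a Poisson process with the same density $\rho$. Also,
$$\langle e^{\sum F(z_i)}\rangle\le\exp\int(e^F-1)\rho .\tag{17}$$

Fill the region $\vartheta=1$ with cubes of side $L$, each made of whole cells. In each cube take finitely many real functions $F_\alpha=\partial_z\xi_\alpha$ of species, cell and $z$, orthonormal for $\sum_s\int n\,d^3x$. The $\xi_\alpha$ are smooth in $z$ and vanish near the ends. Define $y$ as before, and now let
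$$h_{\alpha\beta}=\sum_s\int\frac{nF_\alpha'F_\beta'}{2m_s},\qquad W_{\alpha\beta}=n^2\Big(\sum_se_sF_\alpha,\;|{\bf x}|^{-1}\sum_se_sF_\beta\Big).$$
For a real symmetric matrix $S$, run for unit time the flow
$$\dot z_i=-\lambda^{-1/2}\kappa\;\xi({\bf x}_i)\cdot Sy .\tag{18}$$

The smooth cutoff $\kappa$ is a product of two factors. One switches the flow off for $|y|\gtrsim\lambda^{1/10}$. The other switches it off when a smooth count of the particles in the cube exceeds a large multiple of $\lambda$. We take the counting function equal to 1 on the supports of the $\xi_\alpha$, so the count is conserved. The flows of different cubes commute. Transporting wave functions, with the factor ${\cal J}^{-1/2}$ from the Jacobian ${\cal J}$, defines a unitary map that preserves antisymmetry.

By (17), the following hold in a cube except with probability smaller than any power of $1/\lambda$:

- $|y|\le\lambda^{1/20}$;
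- the finitely many sums $\lambda^{-1}\sum_iF({\bf x}_i)$ needed below are within $\lambda^{-1/4}$ of their means;
- the number of particles of a group in any interval shorter than $\lambda^{-2/5}$ is within $\lambda^{2/5}$ of its mean.

The cutoff makes the displacements and the derivatives of $\ln{\cal J}$ polynomially bounded, so the exceptional event contributes $o(1)$ per cube. Otherwise $\kappa=1$ throughout the flow, and integration by parts gives $\dot y=Sy+O(\lambda^{-1/4}|y|)$. The final values of $y$ and the displacements are then
$$\hat y=e^Sy+o(1),\qquad \hat z_i-z_i=-\lambda^{-1/2}\left[\xi({\bf x}_i)\cdot(e^S-1)y+o(1)\right].\tag{19}$$

Consider first the kinetic energy. For every configuration, the derivative of the velocity field (18) is a diagonal matrix of size $O(\lambda^{-2/5})$ plus terms ${\bf a}_\alpha\otimes{\bf b}_\alpha$. Here ${\bf a}_\alpha=\lambda^{-1/2}(\xi_\alpha({\bf x}_i))_i$, and both vectors are bounded wherever the flow acts. The inverse Jacobian matrix is the identity plus terms of the same form. The flow thus changes $\nabla\psi$ only by $o(1)|\nabla\psi|$ and by bounded multiples of ${\bf a}_\alpha\cdot\nabla\psi$.

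For $o=F\partial_z$ with $F$ bounded and supported in the cube, Wick's theorem gives
$$\Big\langle\Big|\sum_io_i\Big|^2\Big\rangle\le|{\rm Tr}\,\gamma o|^2+{\rm Tr}\,\gamma o^\dagger o=O(1).\tag{20}$$
The first trace vanishes because $n_s$ is even. The second is bounded by a multiple of the kinetic energy in the cube. Hence ${\bf a}_\alpha\cdot\nabla\psi$ has mean square $O(1/\lambda)$, and the original kinetic energy changes by $o(1)$ per cube.

There remains the gradient of ${\cal J}^{-1/2}$. The divergence of (18) is $-y\cdot Sy$ plus a term with gradient $O(\lambda^{-1/2})$. The gradients of $y$ obey the same linear equation as $y$, with errors $O(\lambda^{-1/4})$. Integrating in time, we find in the final coordinates
$$\nabla\ln{\cal J}=\nabla(\hat y\cdot U\hat y)+o(1),\qquad 1+2U=e^{-2S}.$$
The cross term with $\nabla\psi$ is $o(1)$, again by (20). The square is $\hat y\cdot UhU\hat y+o(1)$. By the Poisson bound on the covariance of $y$, the kinetic energy per cube rises by at most
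$$\tfrac14{\rm Tr}\,h(e^{2S}+e^{-2S}-2)+o(1).\tag{21}$$

Next consider the Coulomb energy. The state is invariant under unitary rotations of the $q$ orbitals of each group, so we may average $V$ over them. Between different groups this gives the kernel $\bar v(z)$, the Coulomb kernel averaged over the transverse orbital densities. It is positive definite and at most $C\min(1,1/|z|)$.

Within one group, the averaged pair operator has eigenvalues $(q^2\bar v\pm I)/(q^2\pm q)$, where the exchange trace obeys $0\le I\le\min(q^2\bar v,\,q/|z|)$. These exceed $\bar v$ by at most $C\min(1,1/q|z|)$. The initial pair density is at most $C\lambda^2$, and the flow changes distances within a group by at most a factor 2. The excess energy per unit volume is therefore $O(\lambda q^{-1}\ln\lambda)=o(1)$.

We are left with $[(\hat\sigma,\bar v\hat\sigma)-N\bar v(0)]/2\lambda$. The final charge is $\hat\sigma=\sigma-\partial_z\Sigma$, where $\Sigma$ is the charge carried across height $z$. All particles of a group move by the same monotone map. Equation (19) and the bound on counts in short intervals therefore give $\hat\sigma=\sigma_{\rm lin}+\partial_z\Sigma_1$. Here $\Sigma_1$ has mean square $o(\lambda)$, and in each cube
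$$\sigma_{\rm lin}=\sigma+\lambda^{1/2}n\sum_se_sF\cdot(e^S-1)y .$$
Since $k_z^2/k^2\le1$, we have $(\partial_z\Sigma_1,\bar v\,\partial_z\Sigma_1)\le C\int\Sigma_1^2$, whose mean is $o(\lambda|\Lambda|)$.

The field $\sigma_{\rm lin}$ is a one-body sum of mean zero, so its energy is at most the Poisson value. For Poisson statistics, the $y_\alpha$ have unit covariance and are uncorrelated with the remaining components of $\sigma$. That value is then
$$\langle N\rangle\bar v(0)+\lambda\sum_{\rm cubes}\left[{\rm Tr}\,W(e^{2S}-1)+o(1)\right].$$
It is $O(\lambda|\Lambda|)$, so Cauchy–Schwarz removes the cross term with $\Sigma_1$. The Coulomb energy per cube is thus at most
$$\tfrac12{\rm Tr}\,W(e^{2S}-1)+o(1).\tag{22}$$

Finally we choose the modes. Let $\ell=L-2\sqrt L$. Take a smooth window $w(z)$ inside the cube, varying on the scale $\sqrt L$, with $\sum_jw(z+j\ell)^2=1$. For each species let the $\xi_\alpha$ be proportional to the real and imaginary parts of $w(z)e^{i{\bf k}\cdot{\bf x}}/k_z$, with ${\bf x}_\perp$ replaced by the center of its cell. We take $k_z\in2\pi\mathbb Z/\ell$ and ${\bf k}_\perp\in2\pi\mathbb Z^2/L$, with $|k_z|\ge k_0$ and $|{\bf k}|\le1/k_0$, keeping one of each pair $\pm{\bf k}$.

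After normalization, the Gram matrix of the $F_\alpha$ is $1+O(L^{-1/2})$ in operator norm, and $h$ and $W$ are uniformly bounded on their span. Orthonormalization therefore has no effect in the limit. As $\eta\to0$ and $L\to\infty$, the $2\times2$ diagonal blocks of $h$ and $W$ tend to $h_s\delta_{ss'}$ and $4\pi ne_se_{s'}/k^2$.

Choose $S$ block diagonal, with $U=(e^{-2S}-1)/2$ solving (12) for these limiting blocks. By (12) and (13), each block contributes ${\rm Tr}(hU-W/2)=-{\cal E}(n,{\bf k})$ to the sum of (21) and (22). Letting $k_0\to0$ gives $-An^{5/4}$ per unit volume. This completes the proof of (4).

The phase diagram now follows from the shape of $\tilde g$. Define $\tilde\Psi$ like $\Psi$, with $\tilde f_s$ in place of $f_s$. Scaling gives
$$n^{3/4}\tilde g''(n)=\tau^{7/8}\tilde\Psi(n/\sqrt\tau)-\tfrac5{16}A .\tag{23}$$
At $\tau=1$, write $\tilde\Psi=n^{-1/4}(r_e+r_p)$ with $r_s=n\tilde f_s''$. The density $P_s'$ is log-concave in $\mu$ by Prékopa's theorem [13], so $r_s$ increases with $n$. Hence $r_p(n)=r_e(n/\sqrt M)\le r_e(n)$. For $n\ge n_*$, $r_e$ is proportional to $n$, and therefore
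$$n\tilde\Psi'\ge n^{-1/4}\left(\tfrac34r_e-\tfrac14r_p\right)>0 .$$
Also $\tilde\Psi\to\infty$ as $n\to0$. The minimum of $\tilde\Psi$ is thus attained at some $\nu_c<n_*$, where $\tilde\Psi=\Psi$. Since $\Psi\ge\tilde\Psi$ everywhere, the two minima are equal.

For $\tau>\tau_c$, Eq. (23) gives $\tilde g''>0$, which proves (a). At $\tau_c$ the function $\tilde g$ is still strictly convex, because analyticity allows $\tilde g''$ only isolated zeros.

For $\tau<\tau_c$ we have $\tilde g''<0$ at $n=\nu_c\sqrt\tau$. The convex envelope of $\tilde g$ is then linear on a maximal interval $[n_-,n_+]$ around that point, with some slope $\mu_0$. By strict convexity at $\tau_c$ and quadratic growth at large $n$, both ends tend to $\nu_c\sqrt{\tau_c}$ as $\tau\uparrow\tau_c$. They lie below $n_*$ for $\tau$ close to $\tau_c$. The two sides of (4) then agree near $\mu_0$, which proves (b).

Since $p$ is convex in $\mu$, its derivative converges wherever the limit is differentiable. At large finite $B$, the density therefore passes from near $n_-$ to near $n_+$ within a window of chemical potential, and of scaled pressure, that shrinks to zero. The critical temperature of the limiting isotherms is $\tau_c(B/2\pi)^{2/7}$ hartree.

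The physical origin of this transition is simple. The degeneracy of the Landau level places about $\lambda$ particles in a correlation volume, and the typical collective mode has an energy $\lambda$ times the temperature. The correlation energy is then a zero-point energy, concave in the density, and the Fermi pressure along the field arrests the resulting collapse. Atomic binding energies grow only as $\ln^2B$ and play no part.

These results fall short of the full problem in three ways. First, they do not decide whether molecular dissociation at zero field is first order, and they do not alter the estimates of Ref. [5]. Second, the discontinuity is established for the limiting isotherms, as in Ref. [8]. We have not proved nonanalyticity at finite $B$ or a rate of convergence. The limit is taken at fixed $M$ in the nonrelativistic Hamiltonian, and a rough comparison with the lattice energy suggests that it sets in only for $B\gg M^{5/2}$, well beyond neutron star fields. Third, the bounds (4) need not coincide at densities above $n_*$, or far below $\tau_c$, where a density wave along the field may form.

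In conclusion, we have obtained the limiting equation of state of strongly magnetized hydrogen around its critical point, starting from fully interacting, fully quantum electrons and protons. It has a first order plasma phase transition, ending at the temperature given by Eq. (5). The thermodynamic limit is taken exactly, and no nodal surface, time step or chemical species enters.

The natural next step is to bound the free energy of an interface between the two phases, as would be needed to establish the discontinuity at finite field. The same method may also apply to electron-hole liquids with many valleys.

---

[1] D. Saumon and G. Chabrier, Phys. Rev. A **46**, 2084 (1992).

[2] W. R. Magro, D. M. Ceperley, C. Pierleoni, and B. Bernu, Phys. Rev. Lett. **76**, 1240 (1996).

[3] B. Militzer and D. M. Ceperley, Phys. Rev. Lett. **85**, 1890 (2000); Phys. Rev. E **63**, 066404 (2001).

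[4] C. Pierleoni, M. A. Morales, G. Rillo, M. Holzmann, and D. M. Ceperley, Proc. Natl. Acad. Sci. USA **113**, 4953 (2016).

[5] S. Goswami *et al.*, arXiv:2611.25178 (2026).

[6] E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).

[7] C. Fefferman, Rev. Mat. Iberoam. **1**, 1 (1985); J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989).

[8] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[9] J. L. Lebowitz, A. Mazel, and E. Presutti, J. Stat. Phys. **94**, 955 (1999). For a designed pair potential with a power-law tail, see OpenAI, "A radial continuum phase transition with algebraic decay," preprint (2026).

[10] D. Lai and E. E. Salpeter, Astrophys. J. **491**, 270 (1997); A. Y. Potekhin, G. Chabrier, and Yu. A. Shibanov, Phys. Rev. E **60**, 2193 (1999).

[11] L. V. Keldysh and T. A. Onishchenko, JETP Lett. **24**, 59 (1976); see also E. A. Andryushin *et al.*, JETP Lett. **24**, 185 (1976).

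[12] L. L. Foldy, Phys. Rev. **124**, 649 (1961); E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001); **252**, 485 (2004); J. P. Solovej, *ibid.* **266**, 797 (2006).

[13] I. A. Ibragimov, Theory Probab. Appl. **1**, 255 (1956), shows that convolution with a log-concave density preserves unimodality. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973), shows that marginals of log-concave functions are log-concave.

[14] E. H. Lieb, J. P. Solovej, and J. Yngvason, Commun. Math. Phys. **161**, 77 (1994).

[15] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986). The nearest-neighbor estimate is of the type introduced by L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[16] J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[17] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[18] E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, Princeton, 1976), p. 269.

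[19] H. Xie, L. Zhang, and L. Wang, J. Mach. Learn. **1**, 38 (2022). Collective density variables go back to D. Bohm and D. Pines, Phys. Rev. **92**, 609 (1953).
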